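\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\sA{\mathscr A}
\def\sB{\mathscr B}
\def\sR{\mathscr R}
\def\sP{\mathscr P}
\def\sH{\mathscr H}
\def\sN{\mathscr N}
\def\sS{\mathscr S}
\def\sT{\mathscr T}
\def\sV{\mathscr V}
\def\sW{\mathscr W}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Einstein Equations on Light Cones]
{Convergent Null Data Expansions for the Einstein Equations at a Point and at Timelike Infinity}
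\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein equations with analytic data on a light cone,
whose vertex is either an interior point or past timelike infinity.
In four dimensions, Penrose and Friedrich showed that the null data determine formal power series solutions.
We prove that these series converge, and we solve both problems in every dimension $n\ge4$.
Thus, germs of analytic Einstein metrics are parametrized by convergent null data,
and each analytic radiation field belongs to a unique purely radiative vacuum spacetime near past timelike infinity.
The conformal completion of this spacetime is analytic for even $n$.
For odd $n$, it is analytic in the coordinates and the square root of the conformal factor,
and the square root can be removed only if the spacetime is flat.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

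A basic step in describing the solutions of a geometric equation is to find data which can be prescribed freely.
For the Einstein equations, data on a spacelike hypersurface are subject to constraints,
while suitable data on a light cone are not.
The difficulty is then concentrated at the vertex.
In this paper, we ask whether analytic data on a light cone produce a solution with a convergent expansion at the vertex.

We first fix some terminology.
Let $\eta$ be a constant nondegenerate metric on $\R^n$, with $n\ge 4$, and set $q=\eta(x,x)$.
We write $x$ also for the Euler vector field and for the covector $\eta(x,\cdot)$.
A symmetric $2$-tensor field $T$ is called {\it angular} if $T_{ab}x^b=0$.
A metric $g=\eta+h$ is {\it in normal form} if $h$ is angular.
By the Gauss lemma, this says that the coordinates are normal coordinates at $0$.
For symmetric $2$-tensors given by power series at $0$, we write $T\simeq T'$ if
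\begin{equation}\label{eq-equivalence}
T-T'=qA+x\odot\alpha+\psi\eta,
\end{equation}
for some formal power series $A$, $\alpha$, and $\psi$, where $(x\odot\alpha)_{ab}=x_a\alpha_b+x_b\alpha_a$.
If $\eta$ is Lorentzian and $T,T'$ are analytic, this means that the pull-backs of $T$ and $T'$
to the future light cone have the same trace-free part; see Lemma \ref{lemma-cone}.

Consider first the equation
\begin{equation}\label{eq-Einstein}
\Ric(g)=\lambda g\quad\text{near }0\in\R^n.
\end{equation}
Let $W$ be the Weyl tensor of $g$. The {\it null datum} of $g$ is the class modulo $\simeq$ of
\begin{equation}\label{eq-null-datum}
\Psi[g]=\sum_{j=0}^\infty\frac1{j!}\big(\nabla^j_{x,\dots,x}W\big)_0(\cdot,x,x,\cdot).
\end{equation}
It records the totally trace-free parts of the symmetrized covariant derivatives of $W$ at $0$.
In four-dimensional Lorentzian geometry, these are the totally symmetrized derivatives of the Weyl spinor.
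In his theory of exact sets of fields, Penrose \cite{Penrose1963} showed that they can be chosen at will
and determine a formal solution; see also \cite[Chapter 5]{PenroseRindler}.
As noted by Torre \cite[Section 2]{Torre}, this construction leaves the convergence of the series open.

Convergence is known for related equations on three-dimensional manifolds.
Friedrich \cite{Friedrich2007} proved it for static vacuum fields at spatial infinity,
and Ace\~na \cite{Acena2009, Acena2010} for stationary fields and for three-dimensional metrics coupled to scalar fields.
For the full Einstein equations, Choquet-Bruhat, Chru\'sciel, and Mart\'in-Garc\'ia \cite{CCM}
obtained smooth solutions from analytic data satisfying a near-roundness condition.
Chru\'sciel \cite{Chrusciel2014} then constructed smooth solutions to the future of the vertex
for all data induced by a smooth metric.
These theorems do not assert analyticity at the vertex.
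Our first result answers the convergence question in all dimensions and signatures.

\begin{theorem}\label{thrm-point}
Let $n\ge4$ and $\lambda\in\R$.

$\mathrm{(i)}$ For $\eta$ of any signature and any analytic angular tensor $T$ near $0$,
there exists a unique germ of an analytic metric $g$ in normal form which solves \eqref{eq-Einstein} and satisfies $\Psi[g]\simeq T$.

$\mathrm{(ii)}$ For $\eta$ Lorentzian and any analytic metric $\gamma$ in normal form,
there exists a unique germ of an analytic metric $g$ in normal form which solves \eqref{eq-Einstein}
and whose pull-back to the light cone is conformal to that of $\gamma$.
\end{theorem}

The series \eqref{eq-null-datum} converges for every analytic metric.
Hence, Penrose's formal solution converges if and only if the prescribed trace-free derivatives of order $j$
are bounded by $C^{j+1}j!$ for some $C$.

Next, we move the vertex to infinity. Let $\eta$ have signature $(+,-,\dots,-)$ and set
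$I^+=\{q>0,\ x^0>0\}$.
The metric $q^{-2}\eta$ on $I^+$ is the image of the Minkowski metric under the inversion $x\mapsto -x/q$.
The origin represents past timelike infinity, and $\partial I^+\setminus\{0\}$ represents past null infinity.
We look for an angular $h$ such that $g=\eta+h$ satisfies
\begin{equation}\label{eq-vacuum}
\Ric(q^{-2}g)=0\quad\text{in }I^+\text{ near }0.
\end{equation}
Such a spacetime is generated entirely by incoming radiation, and is called purely radiative.
Its {\it radiation field} is the pull-back to $\partial I^+$ of the boundary value of
\begin{equation}\label{eq-radiation}
q^{-\frac{n-2}2}\,W(\cdot,x,x,\cdot).
\end{equation}

For $n=4$, Friedrich \cite{Friedrich1986} posed the problem of constructing the spacetime from its radiation field,
and proved uniqueness.
In \cite{Friedrich2013}, he constructed the formal Taylor expansion at past timelike infinity.
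Chru\'sciel and Paetz \cite{ChruscielPaetz} used this expansion to obtain smooth solutions.
Analytic solutions were known for data on two intersecting null hypersurfaces \cite{Friedrich1982}, where there is no vertex.
In higher dimensions, Anderson and Chru\'sciel \cite{AndersonChrusciel} constructed asymptotically simple spacetimes
of even dimension from Cauchy data, and Wang \cite{Wang} studied small radiation fields in weighted Sobolev spaces.
Mars and S\'anchez-P\'erez \cite{MarsSanchez} recently solved the equations to infinite order along null infinity,
provided that two obstruction tensors vanish.
For odd $n$, Hollands and Wald \cite{HollandsWald} showed that radiation makes half-integer powers of the conformal factor
appear in the linearized Weyl tensor.
To our knowledge, a convergent expansion at timelike infinity for general analytic data has not been obtained in any dimension.
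Our second result provides one.

\begin{theorem}\label{thrm-infinity}
Let $n\ge4$ and $T$ be an analytic angular tensor near $0$.
Then, \eqref{eq-vacuum} has a solution $g$ whose radiation field is the trace-free part of the pull-back of $T$ to $\partial I^+$,
and which has the following form.

$\mathrm{(i)}$ For $n$ even, there is an analytic angular tensor $U$ near $0$ such that
$$g=\eta+q^{\frac{n-2}2}U.$$

$\mathrm{(ii)}$ For $n$ odd, there are analytic angular tensors $U$ and $V$ near $0$ such that
$$g=\eta+q^{\frac{n-2}2}U+q^{n-3}V.$$

Conversely, every solution $g=\eta+A+\sqrt q\,B$ of \eqref{eq-vacuum}, with $A$ and $B$ analytic and angular near $0$,
has this form, and its germ is determined by its radiation field.
\end{theorem}

The choice of $q$ as the conformal factor is no restriction.
To explain this, let $\widehat g$ be a smooth Lorentzian metric and $\Omega$ a smooth function near a point $o$.
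We call $(\widehat g,\Omega)$ a {\it regular completion at past timelike infinity} if
\begin{equation}\label{eq-regular}
\Omega(o)=0,\quad d\Omega(o)=0,\quad \nabla^2\Omega(o)=2\widehat g(o),
\end{equation}
and $\Omega^{-2}\widehat g$ is a Ricci-flat metric in the chronological future of $o$.

\begin{theorem}\label{thrm-completion}
Let $(\widehat g,\Omega)$ be a regular completion at past timelike infinity in dimension $n\ge4$.

$\mathrm{(i)}$ If $\widehat g$ and $\Omega$ are analytic, then there are an analytic function $\theta>0$ and analytic coordinates near $o$
such that $\theta\Omega=q$ and $\theta^2\widehat g$ is one of the metrics in Theorem \ref{thrm-infinity}.

$\mathrm{(ii)}$ If $n$ is odd, then the Weyl tensor of $\widehat g$ vanishes to infinite order at $o$.
If in addition $\widehat g$ and $\Omega$ are analytic, then $\Omega^{-2}\widehat g$ is flat near $o$.
\end{theorem}

For $n=4$, we also show that the series of \cite{Friedrich2013} converges in its original gauge whenever the radiation field is analytic;
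see Corollary \ref{cor-Friedrich}.
All our results are local near the vertex. We do not address existence for data which are merely smooth.

Let us outline the proofs.
In the usual norms on homogeneous polynomials of degree $k$,
the inverse of the Laplacian with values in the multiples of $q$ gains only one power of $k$.
The nonlinear terms in the Ricci tensor lose two.
For linear equations with data on singular cones, this issue is discussed by Ebenfelt and Render \cite{EbenfeltRender}.
Han and Hung \cite[Lemma 2.3]{HanHung} observed that the gain improves by a factor $\ell$ on the multiples of $q^\ell$.
They combined this with majorants in two variables to solve equations whose nonlinear terms do not lower the power of $q$.
We use a variant of their estimate, and we give the multiples of $q^\ell$ the weight $\binom k\ell^{-1}$.
Binomial weights of this kind are classical in the Goursat problem; see \cite{Wagschal}.
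The resulting norm is submultiplicative.
In this norm, every derivative costs one power of $k$, so does division by $q$, and the inverse Laplacian gains two powers.
We prove that the linearized Einstein operator also gains two powers once the null datum is fixed.
The denominators are then big in the sense of Stolovitch \cite{Stolovitch}, and a majorant in one variable suffices.
At infinity, there is the further question of whether a formal solution without logarithms exists.
We settle it by bounding the weights of the rotation group in the nonlinear terms.

Section \ref{sec-polynomials} introduces the weighted norm.
Section \ref{sec-tensors} contains the required facts on polynomial tensor fields.
We treat the linearized equations in Section \ref{sec-linear} and the nonlinear terms in Section \ref{sec-nonlinear}.
Theorems \ref{thrm-point}, \ref{thrm-infinity}, and \ref{thrm-completion} are proved in
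Sections \ref{sec-point}, \ref{sec-infinity}, and \ref{sec-completions}, in this order.

\section{Weighted Estimates of Polynomials}\label{sec-polynomials}

When working with power series, we allow complex coefficients and use complex linear coordinates in which $\eta_{ab}=\delta_{ab}$.
The group $SO(n)$ is the compact group of real rotations in these coordinates.
The operators $\Delta$, $\dv$, and $\tr$ refer to $\eta$, and $E=x^a\partial_a$ acts on tensors entry by entry.
Constants denoted by $C$ may change from line to line, but never depend on the degree.

Let $\sP_k$ be the space of homogeneous polynomials of degree $k$, and $\sH_k$ its subspace of harmonic polynomials.
We use the Bombieri inner product on $\sP_k$, in which the monomials are orthogonal and $|x^\alpha|^2=\alpha!/k!$.
Then, $|p|$ is the Hilbert--Schmidt norm of the symmetric tensor representing $p$.
It follows that the inner product is $SO(n)$-invariant and that, for $p\in\sP_k$, homogeneous $p'$, and $z\in\C^n$,
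\begin{equation}\label{eq-Bombieri}
|pp'|\le|p||p'|,\quad |\partial_ap|\le k|p|,\quad |p(z)|\le|p||z|^k.
\end{equation}
For $p'\in\sP_{k-1}$, we also have
\begin{equation}\label{eq-adjoint}
\langle p,x_ap'\rangle=k^{-1}\langle\partial_ap,p'\rangle.
\end{equation}
The spaces $\sH_k$ are irreducible and pairwise inequivalent $SO(n)$-modules,
and the decomposition $\sP_k=\bigoplus_\ell q^\ell\sH_{k-2\ell}$ is orthogonal.

To include odd dimensions, we adjoin a square root $\rho$ of $q$. Set
$$\sA=\C[x]\oplus\rho\,\C[x],\qquad \sR=\sA[\rho^{-1}].$$
These algebras are graded by $\deg\rho=1$, and $\partial_a\rho=x_a/\rho$.
Each $u\in\sR_k$ is uniquely a finite sum
\begin{equation}\label{eq-harmonic-expansion}
u=\sum_{j\le k}\rho^ju^{(j)},\qquad u^{(j)}\in\sH_{k-j}.
\end{equation}
We have $u\in\rho^i\sA$ if and only if $u^{(j)}=0$ for all $j<i$.
For $H\in\sH_{k-j}$, a direct computation gives
\begin{equation}\label{eq-Laplace}
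\Delta(\rho^jH)=j(2k-j+n-2)\rho^{j-2}H.
\end{equation}
By \eqref{eq-adjoint} and \eqref{eq-Laplace}, any $p\in\sP_{k-2}$ satisfies
$k(k-1)|qp|^2=\langle\Delta(qp),p\rangle\ge|p|^2$. Hence,
\begin{equation}\label{eq-division}
|p|\le k|qp|.
\end{equation}
In particular, a power series converges if its product with $q$ does.

\begin{definition}\label{def-norm}
For $0\le j\le k$, set $w(k,j)=\binom{k}{[j/2]}^{-1}$, where $[\,\cdot\,]$ is the integer part. For $u\in\sA_k$, define
$$\|u\|=\inf\Big\{\sum_{j=0}^kw(k,j)|p_j|:\ u=\sum_{j=0}^k\rho^jp_j,\ p_j\in\sP_{k-j}\Big\}.$$
\end{definition}

The polynomials $p_j$ here need not be harmonic.
Note that $w(k,j)$ is nonincreasing in $j$ and equals $1$ for $j=0,1$.

We treat the two positions of the vertex together. Set
\begin{align*}
&\epsilon=0,\quad \nu=0,\quad \sB=\C[x]&&\text{for an interior vertex},\\
&\epsilon=1,\quad \nu=n-2,\quad \sB=\rho^\nu\sA&&\text{for a vertex at infinity}.
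\end{align*}

\begin{prop}\label{prop-norm}
Let $u\in\sA_k$, with $k\ge1$.

$\mathrm{(i)}$ If $u=p+\rho p'$ with polynomials $p$ and $p'$, then
$\|u\|\le|p|+|p'|\le(2n)^k\|u\|$.

$\mathrm{(ii)}$ If $u'\in\sA_{k'}$, then $\|uu'\|\le\|u\|\|u'\|$.

$\mathrm{(iii)}$ If $u/q\in\sA$, then $\|u/q\|\le2k\|u\|$. If $\partial_au\in\sA$, then $\|\partial_au\|\le5k\|u\|$.

$\mathrm{(iv)}$ If $u\in\rho^\nu\sA$ and $H\in\sH_{k-\nu}$, then
$$|u^{(\nu)}|\le Ck^{[\nu/2]}\|u\|\quad\text{and}\quad\|\rho^\nu H\|\le Ck^{-[\nu/2]}|H|.$$
\end{prop}

\begin{proof}
Take any representation $u=\sum\rho^jp_j$.
Part (i) follows from $|q|=\sqrt n$ and $w(k,j)\ge2^{-k}$.

For (ii), let $\ell=[j/2]$ and $\ell'=[j'/2]$, with $j\le k$ and $j'\le k'$.
By the Vandermonde identity and $\ell+\ell'\le[(j+j')/2]\le(k+k')/2$, we get
$$\binom k\ell\binom{k'}{\ell'}\le\binom{k+k'}{\ell+\ell'}\le\binom{k+k'}{[(j+j')/2]}.$$
Thus, $w(k+k',j+j')\le w(k,j)w(k',j')$, and (ii) follows from \eqref{eq-Bombieri}.

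We turn to (iii). For $j\ge2$ and $\ell=[j/2]$, we have
\begin{equation}\label{eq-weight-ratios}
\frac{w(k-2,j-2)}{w(k,j)}=\frac{k(k-1)}{\ell(k-\ell)},\qquad \frac{w(k-1,j-2)}{w(k,j)}=\frac k\ell.
\end{equation}
The first ratio is at most $2k$.
If $u/q\in\sA$, then $q$ divides $p_0$ and $p_1$, and we apply \eqref{eq-division} to these two terms.
This gives the first estimate. Next,
$$\partial_a(\rho^jp_j)=\rho^j\partial_ap_j+j\rho^{j-2}x_ap_j.$$
The first term vanishes for $j=k$.
For $j<k$, its norm is at most $2kw(k,j)|p_j|$, since $w(k-1,j)\le2w(k,j)$.
For $j\ge2$, the second term has norm at most $3kw(k,j)|p_j|$ by \eqref{eq-weight-ratios}.
Finally, if $\partial_au\in\sA$, then the irreducible polynomial $q$ divides $x_ap_1$, and hence $p_1$.
So the second term for $j=1$ equals $\rho x_a(p_1/q)$, and its norm is at most $k|p_1|$. This proves (iii).

For $i=0,1$, the polynomial $u^{(i)}$ is the orthogonal projection of $p_i$ onto $\sH_{k-i}$.
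Hence, $|u^{(i)}|\le\|u\|$.
Applying this to $u/q^{[\nu/2]}$ and using (iii), we obtain the first estimate in (iv).
The second follows from $w(k,\nu)\le Ck^{-[\nu/2]}$.
\end{proof}

The scalar operator behind our equations is
$$D=\Delta-2\nu kq^{-1}\quad\text{on }\sR_k.$$
By \eqref{eq-Laplace}, for either value of $\nu$ and any $H\in\sH_{k-j}$,
\begin{equation}\label{eq-D}
D(\rho^jH)=\mu_j\rho^{j-2}H,\qquad\mu_j=(j-\nu)(2k-j+n-2-\nu).
\end{equation}
The second factor of $\mu_j$ is at least $k$. Thus, for $k\ge1$, the kernel of $D$ in $\sR_k$ is $\rho^\nu\sH_{k-\nu}$.

\begin{lemma}\label{lemma-D}
Let $k\ge2$ and $u\in\sB\cap\sA_k$. Then, $Du\in\sA_{k-2}$ and
$$\|u-\rho^\nu u^{(\nu)}\|\le Ck^{-2}\|Du\|.$$
\end{lemma}

\begin{proof}
Define a linear map $K:\sA_{k-2}\to\sA_k$ as follows.
For $2\le j\le k$ and $H\in\sH_{k-j}$, set $K(\rho^{j-2}H)=\mu_j^{-1}\rho^jH$ if $j\ne\nu$, and $K(\rho^{j-2}H)=0$ if $j=\nu$.
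Since $u\in\sB$, every index $j\ne\nu$ occurring in \eqref{eq-harmonic-expansion} is at least $2$.
Hence, $Du\in\sA_{k-2}$ and $KDu=u-\rho^\nu u^{(\nu)}$.

For $2\le j\le k$ with $j\ne\nu$, we have $|\mu_j|\ge jk/(\nu+1)$.
Now take $2\le j\le k$ and $p\in\sP_{k-j}$.
The expansion of $\rho^jp$ involves only indices $j'\ge j$, and the corresponding components of $p$ are orthogonal.
As in \cite[Lemma 2.3]{HanHung}, we conclude that
$$K(\rho^{j-2}p)=\rho^j\widetilde p,\qquad|\widetilde p|\le\frac C{jk}|p|.$$
By \eqref{eq-weight-ratios}, $w(k,j)\le(j/k)w(k-2,j-2)$. Therefore,
$$\|K(\rho^{j-2}p)\|\le Ck^{-2}w(k-2,j-2)|p|.$$
It remains to sum over a representation of $Du$ and take the infimum.
\end{proof}

\section{Decompositions of Tensor Fields}\label{sec-tensors}

In this section, we select a representative for each class modulo $\simeq$ and estimate it.
For a tensor field, $|\cdot|$ denotes the $\ell^2$-sum of the Bombieri norms of its entries,
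and $\|\cdot\|$ the sum of their weighted norms.

Let $\sS_m$ be the space of symmetric $2$-tensors with entries in $\sP_m$.
Let $\sN_m\subseteq\sS_m$ consist of the tensors $qA+x\odot\alpha+\psi\eta$, with polynomial $A$, $\alpha$, and $\psi$.
By \eqref{eq-adjoint}, the orthogonal complement of $\sN_m$ is
$$\sT_m=\{H\in\sS_m:\ \Delta H=0,\ \dv H=0,\ \tr H=0\}.$$
Denote by $\Pi$ the projection onto $\sT_m$ along $\sN_m$.
Then, $T\simeq T'$ if and only if $\Pi T_m=\Pi T'_m$ for all homogeneous parts.
Both $\sN_m$ and $\sT_m$ are defined by $\eta$ alone, so $\Pi$ commutes with the complex conjugation fixing the original space $\R^n$.
Set
$$\sW_m=\{H\in\sT_m:\ H\text{ is angular}\}.$$
An angular tensor in $\sS_0$ or $\sS_1$ is zero.
For $\sS_1$, this is the fact that a $3$-tensor which is symmetric in its first two indices and skew in its last two vanishes.
We set $\sW_m=\{0\}$ for all $m<2$.

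\begin{lemma}\label{lemma-angular}
If $T\in\sS_m$ is angular, then $\Pi T\in\sW_m$.
\end{lemma}

\begin{proof}
Set $H=\Pi T$. As $H-T\in\sN_m$ and $Tx=0$, we have $Hx=q\alpha+\psi x$ for some polynomial $\alpha$ and $\psi$.
On the other hand, $Hx$ is harmonic and divergence-free, since $H\in\sT_m$.
By \eqref{eq-adjoint}, it is orthogonal to $q\alpha+\psi x$, and so it vanishes.
\end{proof}

\begin{lemma}\label{lemma-cone}
A tensor $T\in\sS_m$ belongs to $\sN_m$ if and only if, for every complex null vector $\xi\neq0$,
the restriction of $T(\xi)$ to $\xi^\perp$ is a multiple of that of $\eta$.
If $\eta$ is Lorentzian, it suffices to check this for real future-directed null vectors.
\end{lemma}

\begin{proof}
The condition at $\xi$ says that $T(\xi)$ lies in the image of the linear map
\begin{equation}\label{eq-injective}
(\alpha,\psi)\mapsto\xi\odot\alpha+\psi\eta,\qquad(\alpha,\psi)\in\C^n\times\C.
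\end{equation}
It is clearly necessary. The map \eqref{eq-injective} is injective, because $\xi\odot\alpha$ has rank at most $2$.
So the condition is algebraic in $\xi$, and the last assertion holds because the real future cone is Zariski dense in the complex cone.

If the condition holds for all $\xi$, then $\alpha(\xi)$ and $\psi(\xi)$ are homogeneous regular functions on the punctured complex cone.
This cone is a hypersurface of dimension at least $3$ which is smooth away from $0$, and hence is a normal variety.
Thus, $\alpha$ and $\psi$ are restrictions of homogeneous polynomials.
Then, $T-x\odot\alpha-\psi\eta$ vanishes on the cone and is divisible by $q$.
\end{proof}

Applying Lemma \ref{lemma-cone} to each homogeneous part, we obtain the geometric description of $\simeq$ given in the introduction.

\begin{lemma}\label{lemma-projection}
Assume that $Y\in\sS_m$ has harmonic entries, with $m\ge1$. Then,
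$$|Y-\Pi Y|\le C\big(|\tr Y|+m^{-1}|\dv Y|\big).$$
\end{lemma}

\begin{proof}
The group $SO(n)$ acts transitively on $\Sigma=\{\xi\in\C^n:q(\xi)=0,\ |\xi|=1\}$. Let $d\xi$ be the invariant probability measure.
We claim that
\begin{equation}\label{eq-cone-norm}
|p|^2=\dim\sH_m\int_\Sigma|p(\xi)|^2d\xi\quad\text{for any }p\in\sH_m.
\end{equation}
By Schur's lemma, the integral is a constant multiple of $|p|^2$.
Moreover, $p(\xi)=\langle p,(\bar\xi\cdot x)^m\rangle$, and $(\bar\xi\cdot x)^m$ is a unit vector in $\sH_m$.
So the Hermitian form defined by the integral has trace $1$. This proves \eqref{eq-cone-norm}.

Write $Z=Y-\Pi Y=qA+x\odot\alpha+\psi\eta$. By changing $A$, we may assume that $\alpha$ and $\psi$ are harmonic.
The entries of $Z$ are also harmonic.
Since \eqref{eq-injective} is injective and $\Sigma$ is compact, we have $|\alpha(\xi)|+|\psi(\xi)|\le C|Z(\xi)|$ on $\Sigma$.
By \eqref{eq-cone-norm} and $\dim\sH_{m-1}\le\dim\sH_m$, we get $|\alpha|+|\psi|\le C|Z|$.
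Now, \eqref{eq-adjoint} yields
$$|Z|^2=\frac2m\langle\dv Y,\alpha\rangle+\langle\tr Y,\psi\rangle\le C\big(m^{-1}|\dv Y|+|\tr Y|\big)|Z|.$$
The lemma follows.
\end{proof}

The next notion is needed only for a vertex at infinity.
Each tensor field with entries in $\sR_k$ generates a finite-dimensional $SO(n)$-module, where rotations fix $\rho$.

\begin{definition}\label{def-spin}
A tensor field with entries in $\sR_k$ has {\it spin at most $\sigma$} if all weights of the rotations of the $(x_1,x_2)$-plane
in the $SO(n)$-module generated by it have absolute value at most $\sigma$.
\end{definition}

Such bounds are preserved by sums, and they add under equivariant multilinear operations.

\begin{lemma}\label{lemma-spin}
$\mathrm{(i)}$ A $2$-tensor with entries in $\sR_k$ and spin at most $\sigma$ has its entries in $\rho^{k-\sigma-2}\sA$.

$\mathrm{(ii)}$ An angular tensor $U\in\sS_m$ has spin at most $m$. If it has spin at most $m-1$, then $\Pi U=0$.
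\end{lemma}

\begin{proof}
In (i), each entry $u$ is the contraction of the tensor with two constant vectors, and so has spin at most $\sigma+2$.
The irreducible module $\sH_{k-j}$ contains $(x_1+ix_2)^{k-j}$. Hence, $u^{(j)}=0$ for $k-j>\sigma+2$.

For (ii), we may assume $m\ge2$. Set
$$Z_{acbd}=\partial_c\partial_dU_{ab}-\partial_a\partial_dU_{cb}-\partial_c\partial_bU_{ad}+\partial_a\partial_bU_{cd}.$$
Differentiating $Ux=0$, we find $Z_{acbd}x^cx^d=m(m+1)U_{ab}$.
Now, $Z$ belongs to $\Lambda^2\C^n\otimes\Lambda^2\C^n\otimes\sP_{m-2}$, and the weights in $\Lambda^2\C^n$ are $0$ and $\pm1$.
So $U$ has spin at most $m$.

Assume that $U$ has spin at most $m-1$. Let $\xi=e_1+ie_2$ and $a,b\ge3$.
The functional $U'\mapsto U'_{ab}(\xi)$ on $\sS_m$ has a weight of absolute value $m$, so it vanishes on the module generated by $U$.
Since $\xi^\perp$ is spanned by $\xi,e_3,\dots,e_n$ and $U$ is angular, $U(\xi)$ vanishes on $\xi^\perp$.
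By rotation and scaling, the same is true for every null $\xi\ne0$. Lemma \ref{lemma-cone} gives $\Pi U=0$.
\end{proof}

\section{Linearized Equations}\label{sec-linear}

In this section, we put \eqref{eq-Einstein} and \eqref{eq-vacuum} in a common form and study its linear part.
Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,Z')=g(R(X,Y)Z,Z')$,
and $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$.

Let $g=\eta+h$ be in normal form. Then, $\nabla q=2x$, and hence
\begin{equation}\label{eq-Hessian}
|dq|_g^2=4q,\qquad\nabla^2q=2g+Eh.
\end{equation}
Let $P$ be the Schouten tensor, so that $\Ric=(n-2)P+(\tr_gP)g$. Recall that
\begin{equation}\label{eq-Schouten}
P(\Omega^{-2}g)=P(g)+\Omega^{-1}\nabla^2\Omega-\tfrac12\Omega^{-2}|d\Omega|_g^2\,g.
\end{equation}
With \eqref{eq-Hessian}, this gives
\begin{equation}\label{eq-Schouten-q}
P(q^{-2}g)=P(g)+q^{-1}Eh.
\end{equation}
Set $\lambda=0$ if $\epsilon=1$, and define
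\begin{equation}\label{eq-F}
\cF(h)=\Ric(g)-\lambda g+\epsilon q^{-1}\big[(n-2)Eh+\tr_g(Eh)g\big].
\end{equation}
For $\epsilon=1$, we have $\cF(h)=\Ric(q^{-2}g)$. So both of our equations read $\cF(h)=0$.

We consider formal series $h=\sum_{k\ge2}h_k$, where $h_k$ is angular with entries in $\sR_k$.
If $\epsilon=0$, we take the entries to be polynomials. A subscript on a series denotes its homogeneous part of that degree. Then,
\begin{equation}\label{eq-recursion}
\cF(h)_{k-2}=\cL h_k+N(h)_{k-2}-\lambda g_{k-2},
\end{equation}
where $\cL$ is linear and $N(h)$ collects the terms which are at least quadratic in $h$.
The last two terms involve only the $h_j$ with $j<k$.
For a homogeneous angular $h$ of degree $k$, write $\tau=\tr h$ and $v=\dv h$. The formula for the linearized Ricci tensor gives
\begin{equation}\label{eq-L}
2(\cL h)_{ab}=-Dh_{ab}+\partial_av_b+\partial_bv_a-\partial_a\partial_b\tau+2\epsilon kq^{-1}\tau\eta_{ab}.
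\end{equation}
From $hx=0$, we get $(Dh)x=-2v$ and $x\cdot v=-\tau$. Contracting \eqref{eq-L} with $x$ once and twice, we obtain
\begin{align}
2(\cL h)x&=k(v-\partial\tau)+2\epsilon kq^{-1}\tau x,\label{eq-Lx}\\
2(\cL h)(x,x)&=-k(k+1-2\epsilon)\tau.\label{eq-Lxx}
\end{align}

\begin{lemma}\label{lemma-kernel}
Let $k\ge2$ and $h$ be angular with entries in $\sR_k$. Then, $\cL h=0$ if and only if $h\in\rho^\nu\sW_{k-\nu}$.
\end{lemma}

\begin{proof}
By \eqref{eq-L}--\eqref{eq-Lxx}, $\cL h=0$ is equivalent to $\tau=0$, $v=0$, and $Dh=0$.
The last equation says that $h=\rho^\nu H$, where $H$ has entries in $\sH_{k-\nu}$.
Since $H$ is angular, we have $v=\rho^\nu\dv H$. The lemma follows.
\end{proof}

We now come to the main linear estimate.

\begin{prop}\label{prop-linear-estimate}
Let $h$ be angular and homogeneous of degree $k\ge\nu+2$, with entries in $\sB$.
Assume that these entries either are polynomials or belong to $\rho^4\sA$. Then,
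$$\|h-\rho^\nu\Pi h^{(\nu)}\|\le Ck^{-2}\|\cL h\|.$$
\end{prop}

\begin{proof}
By the assumptions, $\partial h$, $\partial^2h$, and $\epsilon h/q$ have entries in $\sA$, so Proposition \ref{prop-norm}(iii) applies to them.
Set $M=\|\cL h\|$. Using \eqref{eq-Lxx}, \eqref{eq-Lx}, and \eqref{eq-L} in turn, we get
$$\|\tau\|\le Ck^{-2}M,\qquad\|v\|\le Ck^{-1}M,\qquad\|Dh\|\le CM.$$
Write $h=\rho^\nu Y+Z$, with $Y=h^{(\nu)}$. Then, $Z$ has entries in $\sB$, and Lemma \ref{lemma-D} gives $\|Z\|\le Ck^{-2}M$.
Since $\rho^\nu Yx=-Zx$, we have
$$\rho^\nu\tr Y=\tau-\tr Z,\qquad\rho^\nu\dv Y=v-\dv Z+\nu q^{-1}Zx.$$
The right-hand sides have norms at most $Ck^{-2}M$ and $Ck^{-1}M$, respectively.
As $\tr Y$ and $\dv Y$ are harmonic, Proposition \ref{prop-norm}(iv) yields
$$|\tr Y|+k^{-1}|\dv Y|\le Ck^{[\nu/2]-2}M.$$
By Lemma \ref{lemma-projection} with $m=k-\nu$, the same bound holds for $|Y-\Pi Y|$.
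Using Proposition \ref{prop-norm}(iv) once more, we obtain $\|\rho^\nu(Y-\Pi Y)\|\le Ck^{-2}M$.
Adding the estimate of $Z$ completes the proof.
\end{proof}

Next, we discuss solvability. For a symmetric tensor $f$, set $G=f-\frac12(\tr f)\eta$ and
$$\beta f=\dv G-2\epsilon q^{-1}\big[(n-2)Gx-(\tr G)x\big].$$
Up to the factor $q^{2\epsilon}$, this is the divergence of $G$ with respect to the flat metric $q^{-2\epsilon}\eta$.
The contracted Bianchi identity for $q^{-2\epsilon}g$ holds for our formal series. Its part of lowest degree shows that
\begin{equation}\label{eq-Bianchi}
\beta\big(\cF(h)_{k-2}\big)=0\quad\text{if }\cF(h)_j=0\text{ for all }j<k-2.
\end{equation}
Taking $\lambda=0$, we see in particular that $\beta\cL h=0$ for any homogeneous angular $h$ of degree at least $2$.

\begin{lemma}\label{lemma-solve-point}
Let $\epsilon=0$, $k\ge2$, and $f\in\sS_{k-2}$ with $\beta f=0$. Then, $\cL h=f$ for some angular $h\in\sS_k$.
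\end{lemma}

\begin{proof}
Set
$$A_{acbd}=x_cx_dG_{ab}-x_ax_dG_{cb}-x_cx_bG_{ad}+x_ax_bG_{cd}.$$
Since $\dv G=0$, we have $\partial^c\partial^dA_{acbd}=\kappa G_{ab}$, where $\kappa=(n+k-2)(n+k-3)$.
Let $B$ be obtained from $2A/\kappa$ by applying a fixed linear right inverse of $\Delta:\sP_{k+2}\to\sP_k$ to each entry.
Then, $B$ has the same index symmetries as $A$.
Hence, $\bar h_{ab}=\partial^c\partial^dB_{acbd}$ is symmetric and divergence-free, and $\Delta\bar h=2G$.
The tensor $h'=-\bar h+\frac1{n-2}(\tr\bar h)\eta$ satisfies $\dv h'=\frac12\partial\tr h'$ and $\Delta h'=-2f$.
So its linearized Ricci tensor is $f$.
The same is true for $h_{ab}=h'_{ab}+\partial_aX_b+\partial_bX_a$, for any $X$. Choose
$$X=\frac1k\Big(\frac{\partial\big(h'(x,x)\big)}{2k+2}-h'x\Big).$$
Then, $x\cdot X=-h'(x,x)/(2k+2)$, and $hx=h'x+\partial(x\cdot X)+kX=0$.
\end{proof}

\begin{lemma}\label{lemma-solve-infinity}
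Let $\epsilon=1$ and $k\ge n$.
Assume that $f$ is a symmetric tensor with entries in $\sR_{k-2}$ and spin at most $k-2\nu$, and that $\beta f=0$.
Then, there exists a unique angular $h$ with entries in $\sR_k$ and spin at most $k-2\nu$ such that $\cL h=f$.
Its entries belong to $\rho^{2\nu-2}\sA$.
\end{lemma}

\begin{proof}
Let $\sV$ be the space of angular tensors with entries in $\sR_k$ and spin at most $k-2\nu$.
By Lemma \ref{lemma-spin}(i), their entries belong to $\rho^{2\nu-2}\sA$. In particular, $\sV$ is finite-dimensional.
The operator $\cL$ is injective on $\sV$.
Indeed, by Lemma \ref{lemma-kernel}, an element of its kernel is $\rho^\nu H$, where $H\in\sW_{k-\nu}$ has spin at most $k-2\nu$.
Then, $H=\Pi H=0$ by Lemma \ref{lemma-spin}(ii).

Let $\pi=I-q^{-1}x\otimes x$. For any symmetric $f'$ with entries in $\sR_{k-2}$, set
$$\Theta f'=q\,\pi G\pi,\qquad\text{where }G=f'-\tfrac12(\tr f')\eta.$$
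We claim that $\beta f'=0$ and $\Theta f'=0$ imply $f'=0$.
If $\Theta f'=0$, then $G=x\odot\alpha$ for some $\alpha$ with entries in $\sR_{k-3}$. In this case,
$$\beta f'=(k+2-n)\alpha+\big[\dv\alpha-2(n-4)q^{-1}x\cdot\alpha\big]x.$$
Since $k\ge n$, the equation $\beta f'=0$ forces $\alpha=\psi x$ for some $\psi\in\sR_{k-4}$.
It then becomes $2(k+3-n)\psi x=0$. This proves the claim.

The equivariant operator $\Theta\cL$ maps $\sV$ into itself. By the claim and $\beta\cL=0$, it is injective, and hence bijective.
Since $\Theta f\in\sV$, there exists $h\in\sV$ with $\Theta(\cL h-f)=0$. Applying the claim again, we get $\cL h=f$.
\end{proof}

\section{Nonlinear Terms}\label{sec-nonlinear}

In this section, we bound $N(h)$ by a power series in one variable.
We write $[\psi]_k$ for the coefficient of $t^k$ in a series $\psi(t)$, and $\psi\ll\psi'$ if $[\psi]_k\le[\psi']_k$ for all $k$.
For $h=\sum_{k\ge2}h_k$, where each $h_k$ has entries in $\sB$, set
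\begin{equation}\label{eq-majorants}
\varphi(t)=\sum_{k\ge2}\|h_k\|t^k,\qquad\Phi_1=\frac{C\varphi}{1-C\varphi},\qquad\Phi_2=\frac{C\varphi^2}{1-C\varphi}.
\end{equation}
The constant in $\Phi_1$ and $\Phi_2$ will be enlarged finitely many times.

\begin{lemma}\label{lemma-nonlinear}
For such an $h$ and any $k\ge2$, the entries of $N(h)_{k-2}$ belong to $\sA$, and
$$\|N(h)_{k-2}\|\le k^2[\Phi_2]_k.$$
\end{lemma}

\begin{proof}
Express the Ricci tensor through the Christoffel symbols. By \eqref{eq-F}, each entry of $N(h)$ is a finite sum of terms of the forms
$$\partial\big(F_1(h)\,\partial h\big),\qquad F_2(h)\,\partial h\,\partial h,\qquad\epsilon q^{-1}F_3(h)\,Eh.$$
Here, $F_1,F_2,F_3$ are fixed convergent power series in the entries of $h$, with $F_1(0)=F_3(0)=0$.
If $\epsilon=0$, all homogeneous parts of these expressions are polynomials.
If $\epsilon=1$, the homogeneous parts of $\partial h$ belong to $\rho^{\nu-2}\sA\subseteq\sA$,
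and those of $F_1(h)\partial h$ and $F_3(h)Eh$ belong to $\rho^2\sA$.
So Proposition \ref{prop-norm}(iii) applies at every step.

In the part of degree $k-2$, each operation $\partial$, $E$, or $q^{-1}$ acts in degree at most $k$, and costs a factor of at most $5k$.
Each term contains exactly two such operations.
Proposition \ref{prop-norm}(ii) and the Cauchy estimates for $F_1,F_2,F_3$ now give the result.
\end{proof}

We also record the form of the method of majorants that we need.

\begin{lemma}\label{lemma-majorant}
Let $\Lambda(t,z)$ be a convergent power series with nonnegative coefficients, such that $\Lambda(0,0)=\partial_z\Lambda(0,0)=0$.
Let $\varphi$ be a formal series with nonnegative coefficients, such that $\varphi(0)=0$ and $\varphi\ll\Lambda(t,\varphi)$.
Then, $\varphi$ converges near $0$.
\end{lemma}

\begin{proof}
The implicit function theorem gives an analytic $z(t)$ with $z=\Lambda(t,z)$ and $z(0)=0$.
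The coefficient $[\Lambda(t,\varphi)]_k$ is a polynomial in $[\varphi]_1,\dots,[\varphi]_{k-1}$ with nonnegative coefficients.
By induction, $\varphi\ll z$.
\end{proof}

If $\varphi$ in \eqref{eq-majorants} converges, then Proposition \ref{prop-norm}(i) and \eqref{eq-Bombieri} show that
$h=A+\rho B$, for some $A$ and $B$ holomorphic near $0\in\C^n$.

\section{The Einstein Equations near a Point}\label{sec-point}

In this section, $\epsilon=\nu=0$.
We first solve the problem for a general class of data, which contains both cases of Theorem \ref{thrm-point}.

\begin{prop}\label{prop-general-data}
Let $\cD$ be a map from angular formal power series to angular formal power series. Assume that, for any $k\ge2$,
\begin{equation}\label{eq-general-data}
\cD(h)_k=c_k\big(h_k+B_k(h)\big),\qquad\|B_k(h)\|\le[\Phi_2]_k,
\end{equation}
where $c_k$ is a constant with $|c_k|\ge1$, and $B_k(h)$ depends only on the $h_j$ with $j<k$.
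Then, for any angular formal power series $T$, there exists a unique angular formal power series $h$
with $\cF(h)=0$ and $\cD(h)\simeq T$. If $T$ converges, so does $h$.
\end{prop}

\begin{proof}
Suppose that the $h_j$ with $j<k$ have been chosen so that $\cF(h)_{j-2}=0$ and $\Pi\cD(h)_j=\Pi T_j$ for all $j<k$.
By \eqref{eq-Bianchi}, applied to $\sum_{j<k}h_j$, the tensor $f=\lambda g_{k-2}-N(h)_{k-2}$ satisfies $\beta f=0$.
The conditions on $h_k$ are
\begin{equation}\label{eq-step}
\cL h_k=f,\qquad\Pi h_k=c_k^{-1}\Pi T_k-\Pi B_k.
\end{equation}
By Lemmas \ref{lemma-kernel} and \ref{lemma-solve-point}, the angular solutions of the first equation form a translate of $\sW_k$.
The tensors $T_k$, $B_k$, and $h_k$ are angular, so their projections lie in $\sW_k$ by Lemma \ref{lemma-angular}.
Since $\Pi$ is the identity on $\sW_k$, the system \eqref{eq-step} has exactly one angular solution.

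We now estimate it. Note that $\Pi Z=\Pi Z^{(0)}$ for any $Z\in\sS_k$.
By Proposition \ref{prop-norm}(i) and (iv),
$$\|\Pi h_k\|\le C\big(|T_k|+|B_k^{(0)}|\big)\le C|T_k|+C[\Phi_2]_k.$$
By Proposition \ref{prop-linear-estimate} and Lemma \ref{lemma-nonlinear},
$$\|h_k-\Pi h_k\|\le Ck^{-2}\|f\|\le C\|g_{k-2}\|+C[\Phi_2]_k.$$
Therefore,
$$\varphi\ll C\sum_{k\ge2}|T_k|t^k+Ct^2(1+\varphi)+\frac{C\varphi^2}{1-C\varphi}.$$
If $T$ converges, then so does $\varphi$, by Lemma \ref{lemma-majorant}.
\end{proof}

To apply this to the Weyl tensor, we recall the radial curvature equation. For $g=\eta+h$ in normal form, set
$$S=\tfrac12g^{-1}Eh.$$
By \eqref{eq-Hessian}, $\nabla_Xx=X+SX$ for any vector field $X$. Hence, $\nabla_xX=EX+SX$ and $\nabla_xS=ES$.
Using $\nabla_xx=x$, we find that $J=R(\cdot,x)x$ is given by
\begin{equation}\label{eq-Riccati}
J=-(ES+S+S^2).
\end{equation}
The matrix $e$ of parallel transport from $0$ along rays satisfies
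\begin{equation}\label{eq-transport}
Ee=-Se,\qquad e(0)=I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thrm-point}]
(i) Define
$$\cD(h)=g(Je\,\cdot,e\,\cdot).$$
By Taylor's formula along rays, $\cD(h)$ is the series \eqref{eq-null-datum} with $R$ in place of $W$.
In particular, it is angular. If $g$ solves \eqref{eq-Einstein}, then
$$\cD(h)-\Psi[g]=\frac\lambda{n-1}(q\eta-x\otimes x)\simeq0.$$
So it suffices to verify \eqref{eq-general-data}.

For a series $F$ without constant term, write $F\ll_r\Phi$ if $\|F_k\|\le k^r[\Phi]_k$ for all $k\ge1$.
Under products, the majorants multiply and the indices $r$ add. We identify tensors with matrices by $\eta=\delta$.
Since $g^{-1}-I\ll_0\Phi_1$, we have
$$S\ll_1\Phi_1,\qquad S-\tfrac12Eh\ll_1\Phi_2.$$
By \eqref{eq-Riccati},
$$J\ll_2\Phi_1,\qquad J+\tfrac12E(E+1)h\ll_2\Phi_2.$$
Next, \eqref{eq-transport} reads $ke_k=-S_k-\sum_{0<j<k}S_je_{k-j}$.
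Thus, the series $z=\sum_{k\ge1}\|e_k\|t^k$ satisfies $z\ll\Phi_1(1+z)$, and hence $z\ll\Phi_1/(1-\Phi_1)$.
After enlarging the constant, we get $e-I\ll_0\Phi_1$. Combining these bounds, we obtain
$$\cD(h)+\tfrac12E(E+1)h\ll_2\Phi_2.$$
The left-hand side is at least quadratic in $h$. This is \eqref{eq-general-data}, with $c_k=-k(k+1)/2$.

(ii) Define $\cD(h)=\eta\log(\eta^{-1}g)$ and $T=\eta\log(\eta^{-1}\gamma)$.
These tensors are angular, and \eqref{eq-general-data} holds with $c_k=1$ by Proposition \ref{prop-norm}(ii).
Let $g$ be analytic and $\xi\ne0$ be a small real null vector.
At the point $\xi$, the endomorphisms $\eta^{-1}g$ and $\eta^{-1}\gamma$ fix $\xi$ and preserve $\xi^\perp$.
They induce operators on $\xi^\perp/\R\xi$ which are close to the identity.
The pull-backs of $g$ and $\gamma$ are conformal at $\xi$ exactly when these operators are proportional,
that is, when their logarithms differ by a scalar.
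By Lemma \ref{lemma-cone}, the condition in (ii) is therefore equivalent to $\cD(h)\simeq T$.

In both cases, Proposition \ref{prop-general-data} gives a unique formal solution, and this solution converges.
Its complex conjugate with respect to the original $\R^n$ solves the same problem. Hence, it is real.
\end{proof}

\section{The Einstein Equations near Timelike Infinity}\label{sec-infinity}

In this section, $\epsilon=1$, $\lambda=0$, and $\nu=n-2$.
By a {\it formal solution}, we mean a series $h=\sum_{k\ge2}h_k$ with $\cF(h)=0$, where $h_k$ is angular with entries in $\sR_k$.
We assume no regularity along the cone at this stage.

\begin{prop}\label{prop-formal}
The assignment $H_m=\Pi h_{m+\nu}^{(\nu)}$ is a bijection from the formal solutions onto the sequences $\{H_m\}_{m\ge2}$ with $H_m\in\sW_m$.
For any formal solution, $h_k=0$ for $k<n$, and
\begin{equation}\label{eq-structure}
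h_k=\rho^\nu H_{k-\nu}+h_k'\quad\text{for }k\ge n,
\end{equation}
where $h'_k$ is angular with entries in $\rho^{2\nu-2}\sA$. If $n$ is even, these entries are polynomials.
Moreover, if $\sum|H_m|t^m$ converges near $0$, then so does $\sum\|h_k\|t^k$.
\end{prop}

\begin{proof}
There are three steps.

{\it Step 1. Construction.}
Given $\{H_m\}$, we construct a formal solution such that each $h_k$ has spin at most $k-\nu$.
Set $h_k=0$ for $k<n$. Let $k\ge n$, and suppose that the $h_j$ with $j<k$ have been found.
The tensor $f=-N(h)_{k-2}$ is a finite sum of equivariant multilinear expressions in $h_{k_1},\dots,h_{k_i}$,
with $i\ge2$ and $k_1+\dots+k_i=k$.
Hence, $f$ has spin at most $k-2\nu$. By \eqref{eq-Bianchi}, $\beta f=0$.
Let $h_k'$ be the solution of $\cL h_k'=f$ given by Lemma \ref{lemma-solve-infinity}, and define $h_k$ by \eqref{eq-structure}.
Then, $\cF(h)_{k-2}=0$ by Lemma \ref{lemma-kernel}, and $h_k$ has spin at most $k-\nu$ by Lemma \ref{lemma-spin}(ii).

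The automorphism $\rho\mapsto-\rho$ of $\sR$ commutes with derivatives and rotations.
If $n$ is even, it fixes $\rho^\nu H_m$.
By induction and the uniqueness in Lemma \ref{lemma-solve-infinity}, it also fixes each $h_k'$.
So $h_k'$ has polynomial entries in this case.

{\it Step 2. Bijectivity.}
We first check that
\begin{equation}\label{eq-no-datum}
\Pi(h_k')^{(\nu)}=0.
\end{equation}
For $n\ge5$, we have $2\nu-2>\nu$, and so $(h_k')^{(\nu)}=0$.
For $n=4$, we have $h_k'=qU'$, where $U'\in\sS_{k-2}$ is angular with spin at most $k-4$.
Then, $\Pi(h_k')^{(2)}=\Pi U'=0$ by Lemma \ref{lemma-spin}(ii).
Thus, the solution in Step 1 satisfies $\Pi h_{m+\nu}^{(\nu)}=H_m$.

Now, let $\widetilde h$ be any formal solution.
If it agrees with a solution $h$ from Step 1 in all degrees below $k$, then $\cL(\widetilde h_k-h_k)=0$.
By Lemma \ref{lemma-kernel}, $\widetilde h_k-h_k\in\rho^\nu\sW_{k-\nu}$.
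This space is zero for $k<n$. For $k\ge n$, we remove the difference by changing $H_{k-\nu}$, which does not affect lower degrees.
By induction, $\widetilde h$ is one of the solutions in Step 1.

{\it Step 3. Convergence.}
Since $2\nu-2\ge\nu$, the entries of $h_k$ and $h_k'$ belong to $\sB$.
Those of $h_k'$ are polynomials for even $n$, and belong to $\rho^4\sA$ for odd $n$.
So Proposition \ref{prop-linear-estimate} applies to $h_k'$. With \eqref{eq-no-datum} and Lemma \ref{lemma-nonlinear}, we get
$$\|h_k'\|\le Ck^{-2}\|N(h)_{k-2}\|\le C[\Phi_2]_k.$$
Therefore,
$$\varphi\ll Ct^\nu\sum_{m\ge2}|H_m|t^m+\frac{C\varphi^2}{1-C\varphi},$$
and Lemma \ref{lemma-majorant} completes the proof.
\end{proof}

It remains to express the radiation field through $\{H_m\}$. This relation turns out to be linear.

\begin{proof}[Proof of Theorem \ref{thrm-infinity}]
By Proposition \ref{prop-formal}, every formal solution can be written as
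\begin{equation}\label{eq-UV}
h=\rho^\nu U+\rho^{2\nu-2}V,\qquad\Pi U_m=H_m,
\end{equation}
for angular formal power series $U$ and $V$.
For even $n$, we take $V=0$. For odd $n$, the two terms are the odd and the even parts of $h$ in $\rho$.
If $h=A+\rho B$ with $A$ and $B$ convergent, then $U$ and $V$ converge by \eqref{eq-division}.

By \eqref{eq-Schouten-q}, the Schouten tensor of $g$ satisfies $q\,g^{-1}P=-2S$. In particular, $Px=0$.
The decomposition of the curvature tensor into its Weyl and Schouten parts, together with \eqref{eq-Riccati}, gives
$$W(\cdot,x)x=J-q\,g^{-1}P=-(ES-S+S^2).$$
Hence, $W(\cdot,x,x,\cdot)=-\frac12E(E-1)h$ modulo terms divisible by $\rho^{2\nu}$.
Since $2\nu-2>\nu$ for odd $n$, we obtain in all dimensions
\begin{equation}\label{eq-radiation-formula}
\rho^{-\nu}W(\cdot,x,x,\cdot)=-\tfrac12(E+\nu)(E+\nu-1)U\quad\text{modulo }\rho.
\end{equation}
If $U$ and $V$ converge, then \eqref{eq-radiation} extends continuously to $\partial I^+$,
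with boundary value given by \eqref{eq-radiation-formula}.
This value is angular and trace-free, because $g=\eta$ on $\partial I^+$.
So its pull-back to the cone is trace-free as well.
By Lemma \ref{lemma-cone}, the radiation field is the trace-free part of the pull-back of $T$ if and only if
\begin{equation}\label{eq-H-T}
H_m=-\frac{2\,\Pi T_m}{(m+n-2)(m+n-3)}\quad\text{for all }m\ge2.
\end{equation}

Given an analytic angular $T$, define $H_m$ by \eqref{eq-H-T}.
Then, $H_m\in\sW_m$ by Lemma \ref{lemma-angular}, and $|H_m|\le|T_m|$.
Proposition \ref{prop-formal} provides a convergent solution, and \eqref{eq-UV} is the asserted form.
By the uniqueness in that proposition, $U$ and $V$ are real on the original $\R^n$.

Conversely, let $g=\eta+A+\sqrt q\,B$ solve \eqref{eq-vacuum}, with $A$ and $B$ analytic and angular.
Then, each homogeneous part of $\cF(A+\rho B)$ vanishes on $I^+$.
Since $q$ is not a square, it vanishes in $\sR$. So $A+\rho B$ is a formal solution.
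It therefore has the form \eqref{eq-UV}, and it is determined by its radiation field through \eqref{eq-H-T}.
\end{proof}

\section{General Conformal Completions}\label{sec-completions}

In this section, we remove the dependence on the conformal gauge.
Let $(\widehat g,\Omega)$ be a regular completion at past timelike infinity.
Set $s=\frac1n(\Delta_{\widehat g}\Omega+\Omega\tr_{\widehat g}P)$, where $P$ and $\nabla$ now refer to $\widehat g$.
By \eqref{eq-Schouten}, the vacuum equation is equivalent to
\begin{equation}\label{eq-conformal}
\nabla^2\Omega+\Omega P=s\widehat g,\qquad|d\Omega|^2=2s\Omega.
\end{equation}
These identities hold in the chronological future of $o$, and hence for the Taylor series at $o$.
Differentiating the second and using the first, we get
\begin{equation}\label{eq-ds}
ds=-P(\nabla\Omega,\cdot).
\end{equation}
Take coordinates centered at $o$ with $\widehat g(0)=\eta$. Then, $\Omega=q+O(|x|^3)$ and $s=2+O(|x|^2)$.

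\begin{lemma}\label{lemma-gauge}
Let $(\widehat g,\Omega)$ be formal power series satisfying \eqref{eq-regular} and \eqref{eq-conformal}.
Then, there exists a formal power series $\theta=1+O(|x|^2)$ such that $\theta\Omega=q$ in normal coordinates of $g=\theta^2\widehat g$.
If $\widehat g$ and $\Omega$ converge, so does $\theta$.
\end{lemma}

\begin{proof}
We first solve $|d(\theta\Omega)|_g^2=4\theta\Omega$. By \eqref{eq-conformal}, this equation is equivalent to
$$\Omega|d\theta|^2+2\theta\langle d\theta,d\Omega\rangle+2s\theta^2=4\theta^3,$$
where the products are taken with $\widehat g$. For $\theta=1+u$, it reads $4(E-1)u=F$, where
$$F=8u^2+4u^3-\Omega|du|^2-2u\langle du,d\Omega\rangle-2\big(\langle du,d\Omega\rangle-2Eu\big)-2(s-2)(1+u)^2.$$
Here, $F$ is a polynomial in $u$ and the $x_a\partial_bu$, with power series coefficients.
Its term independent of $u$ is $O(|x|^2)$, and the coefficients of its linear terms vanish at $0$.
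So the equations $4(k-1)u_k=F_k$ determine $u=\sum_{k\ge2}u_k$ recursively.
If $\widehat g$ and $\Omega$ converge, then \eqref{eq-Bombieri} shows that $z=\sum k|u_k|t^k$ satisfies
$$z\ll\frac C{1-Ct}\big(t^2+tz+z^2+z^3\big).$$
Hence, $u$ converges by Lemma \ref{lemma-majorant}.

In normal coordinates of $g$, both $\sigma=\theta\Omega$ and $\sigma=q$ satisfy $|d\sigma|^2_g=4\sigma$, and they agree up to degree $2$.
Suppose that their difference has a lowest nonzero part $p$, of degree $k\ge3$.
Subtracting the two equations gives $4kp=4p$, which is impossible. Thus, $\theta\Omega=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-completion}]
Apply Lemma \ref{lemma-gauge} to the Taylor series of $(\widehat g,\Omega)$, and write $g=\eta+h$ in normal coordinates.
Since $\Omega^{-2}\widehat g=q^{-2}g$, the series $h$ is a formal solution with polynomial homogeneous parts.
In the analytic case, $\theta$, the normal coordinates, and $h$ are analytic. Then, (i) follows from the last assertion of Theorem \ref{thrm-infinity}.

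If $n$ is odd, then $\nu$ is odd, and $u^{(\nu)}=0$ for every homogeneous polynomial $u$.
So all $H_m$ vanish, and $h=0$ by Proposition \ref{prop-formal}.
By the conformal invariance of the Weyl tensor, its Taylor series at $o$ is zero.
In the analytic case, $\Omega^{-2}\widehat g=q^{-2}\eta$ is flat. This proves (ii).
\end{proof}

We finish with the expansion in \cite{Friedrich2013}, where $n=4$.
Friedrich constructs formal power series $(\widehat g,\Omega)$, in normal coordinates of $\widehat g$,
which satisfy \eqref{eq-regular} and \eqref{eq-conformal} and for which $\Omega^{-1}W(\widehat g)$ is a power series.
His gauge requires that the scalar curvature vanish, and that $P(l,l)=0$ for the generators $l$ of the cone.
By \eqref{eq-ds}, the latter condition makes $s-2$ divisible by $\Omega$; see also \cite[Remark A.3]{ChruscielPaetz}.
The prescribed radiation field is the class modulo $\simeq$ of the series \eqref{eq-null-datum} for $\widehat g$,
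with $\Omega^{-1}W$ in place of $W$.

\begin{cor}\label{cor-Friedrich}
Let $n=4$ and $(\widehat g,\Omega)$ be formal power series with the properties just listed.
If the radiation field is represented by an analytic angular tensor $T$, then $\widehat g$ and $\Omega$ converge near $0$.
\end{cor}

\begin{proof}
By Lemma \ref{lemma-gauge}, after a formal change of coordinates tangent to the identity,
we have $\widehat g=\chi^2g$ and $\Omega=\chi q$.
Here, $\chi=1+O(|x|^2)$ and $g=\eta+h$, where $h$ is a formal solution.
The second equation in \eqref{eq-conformal} becomes
$$2s\chi^3=4\chi^2+4\chi E\chi+q|d\chi|_g^2.$$
Hence, $E\chi=\chi(\chi-1)$ modulo $q$.
If $\chi_k$ were the first homogeneous part of $\chi-1$ not divisible by $q$, then $q$ would divide $(k-1)\chi_k$.
This is impossible, since $k\ge2$. So $q$ divides $\chi-1$.

Along any null ray $t\mapsto t\xi$, we now have $\chi=1$ and $S=0$, and $d\chi$ is a multiple of $\xi$.
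Thus, for both $g$ and $\widehat g$, the ray is an affinely parametrized geodesic, and the constant vectors in $\xi^\perp$ are parallel along it.
Also, $\Omega^{-1}W(\widehat g)=\chi q^{-1}W(g)$.
By Lemma \ref{lemma-cone} and \eqref{eq-radiation-formula}, the relation \eqref{eq-H-T} holds.
So $g$ converges by Proposition \ref{prop-formal}.

Since $\widehat g$ is scalar-flat, we have $6\Delta_g\chi=\mathrm{Scal}(g)\chi$. We write this as
$$\Delta\chi=A^{ab}\partial_a\partial_b\chi+B^a\partial_a\chi+c\chi,$$
with convergent coefficients and $A^{ab}(0)=0$.
As $\chi_k^{(0)}=0$ for $k\ge2$, Lemma \ref{lemma-D} with $\nu=0$ gives $\|\chi_k\|\le Ck^{-2}\|\Delta\chi_k\|$.
By Proposition \ref{prop-norm}, the series $z=\sum_{k\ge2}\|\chi_k\|t^k$ satisfies
$$z\ll\frac{Ct}{1-Ct}(1+z).$$
Hence, $\chi$ converges by Lemma \ref{lemma-majorant}.
The original series express the analytic pair $(\chi^2g,\chi q)$ in normal coordinates of $\chi^2g$, and therefore converge.
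\end{proof}

\end{document}
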